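\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\newcommand\reg{\operatorname{reg}}
\newcommand\dep{\operatorname{depth}}
\newcommand\Tor{\operatorname{Tor}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notationremark}[theorem]{Notation and Remark}

\begin{document}

\title[On varieties lying on many quadrics]{On Park's classification of varieties lying on many quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Castelnuovo, a nondegenerate projective variety of codimension $c$ lies on at most $\binom{c+1}{2}$ independent quadrics. For $c\geq 4$, E.~Park determined the varieties that miss this bound by exactly three. His proof relies on the structure theory of varieties of almost minimal degree and of surfaces of maximal sectional regularity. We give a short proof which needs neither theory. The quadrics that fail to lift from successive hyperplane sections are counted directly, starting from the fact that $2c$ or fewer points in general position in $\P^c$ have no minimal equations of degree greater than two.
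\end{abstract}

\maketitle

\section{Introduction}
\noindent The ground field $\Bbbk$ is algebraically closed and has characteristic zero. Given a closed subscheme $Z\subset\P^r$, we put $a_2(Z)=h^0(\P^r,\mathcal I_Z(2))$, and we write $\dep(Z)$ for the depth of its homogeneous coordinate ring.

Fix a nondegenerate integral projective variety $X\subset\P^{n+c}$ of dimension $n\geq1$ and degree $d$. Castelnuovo's bound says that the integer
\begin{equation*}
\varepsilon(X):=\binom{c+1}{2}-a_2(X)
\end{equation*}
is nonnegative, and that it is zero precisely when $d=c+1$. By work going back to Fano, the value $1$ characterizes del Pezzo varieties when $c\geq2$. Both results can be found in \cite{L}. For $c\geq3$, Park \cite{Pa1} showed that $\varepsilon(X)=2$ precisely when the pair $(d,\dep(X))$ is $(c+2,n)$ or $(c+3,n+1)$.

The next value involves two further invariants. Let $C\subset\P^{1+c}$ be a general curve section of $X$. Its arithmetic genus $g(X)$ is the \textit{sectional genus} of $X$. One says that $X$ has \textit{maximal sectional regularity} if $d\geq c+3$ and the Castelnuovo--Mumford regularity $\reg(C)$ equals $d-c+1$. Our subject is the following classification.

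\begin{theorem}[Park, Theorem 1.3 in \cite{Pa2}]\label{thm:main}
Assume that $c\geq4$. The equality $a_2(X)=\binom{c+1}{2}-3$ holds in each of the following cases, and in no other:
\begin{enumerate}
\item[$(i)$] $d=c+2$ and $\dep(X)=n-1$ $($so that $n\geq 2)$;
\item[$(ii)$] $d=c+3$ and $X$ has maximal sectional regularity;
\item[$(iii)$] $d=c+3$, $g(X)=1$ and $\dep(X)=n$;
\item[$(iv)$] $d=c+4$ and $\dep(X)=n+1$.
\end{enumerate}
\end{theorem}

The proof in \cite{Pa2}, the only one known to us, rests on several earlier results. These are the cases $\varepsilon\leq2$ and the case of curves \cite{Pa1}, the Hilbert functions of varieties of degree $c+2$ \cite{HSV}, Fujita's theory of del Pezzo varieties \cite{Fu} together with the regularity of their projections, and the depth of surfaces of maximal sectional regularity \cite{BLPS}.

We prove Theorem \ref{thm:main} in \S 3 without any of these. Besides basic cohomology and commutative algebra, we quote only Bertini's theorem and the general position theorem. The question is how many quadrics fail to lift from $C$ to $X$, and two observations on the Hartshorne--Rao module $M=\bigoplus_jH^1(\mathcal I_C(j))$ answer it.
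\begin{enumerate}
\item[(1)] If $d\leq 2c$ and $M$ has length one, then each missing unit of depth costs exactly one quadric (Proposition \ref{prop:one}). This treats $(i)$ and $(iii)$ together.
\item[(2)] If $M$ has no socle in degree one, then every quadric through $C$ lifts to $X$ (Proposition \ref{prop:socle}). This treats $(ii)$, and the depth of $X$ never has to be computed in that case.
\end{enumerate}

Several ideas are borrowed. The reduction to points in general position, Lemma \ref{lem:curve} on curves with the proof of its parts (2) and (3), and case $(iv)$ are due to Park \cite[\S\S 3--4]{Pa1}. Lemma \ref{lem:points} is classical; see \cite[Theorem 1]{GL} for a stronger statement. We include proofs of all of these. For $d=c+2$, the formula of Proposition \ref{prop:one} is the one in \cite{HSV}. Controlling a projected variety through the relations of its section module is an idea from \cite{KP} and \cite{AK}. There the relations come from the syzygies of the variety being projected, whereas we read them off from a finite set of points. The rank argument in Proposition \ref{prop:socle} is the lowest degree instance of the principle behind Strano's lifting method \cite{S} and the Socle Lemma of Huneke and Ulrich \cite{HU}.

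In \S 2 we express $a_2(X)$ and $\dep(X)$ in terms of general linear sections, and we examine the sections of dimension zero and one. In \S 3 we establish the two observations and deduce the theorem. The further results of \cite{Pa2}, on the base locus of the quadrics and on varieties of large degree, are not discussed here.

\section{General linear sections}
\noindent In this section we collect the elementary facts on which the proof is based. From now on $c\geq2$, and $[N]_j$ denotes the degree $j$ part of a graded module $N$.

\subsection{Points in general position}
A finite subset of $\P^c$ is \textit{in general position} if any $c+1$ or fewer of its points are linearly independent. In that case any $c$ or fewer of the points lie on a hyperplane that avoids all the others.

\begin{lemma}\label{lem:points}
Let $\Gamma\subset\P^c$ consist of $d\geq c+1$ points in general position.
\begin{enumerate}
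\item[$(1)$] We have $a_2(\Gamma)\leq\binom{c+1}{2}-\min\{d-c-1,c\}$. If $d\leq2c+1$, then equality holds and $H^1(\mathcal I_\Gamma(j))=0$ for all $j\geq2$.
\item[$(2)$] If $d\leq2c$, then the ideal $I(\Gamma)$ is generated by quadrics.
\end{enumerate}
\end{lemma}

\begin{proof}
$(1)$ Take $\min\{d,2c+1\}$ of the points. Given one of them, the others can be covered by two hyperplanes that avoid it. Hence these points impose independent conditions on forms of each degree $j\geq2$. This gives the assertions, since $\binom{c+2}{2}=\binom{c+1}{2}+c+1$.

$(2)$ Let $J$ be the ideal generated by $[I(\Gamma)]_2$. Write $\Gamma=\Gamma'\sqcup\Gamma''$ with $|\Gamma'|=c$ and $|\Gamma''|\leq c$. Let $x$ be an equation of the hyperplane spanned by $\Gamma'$; it vanishes at no point of $\Gamma''$. Linearly independent points may be taken to be coordinate points, so $I(\Gamma')$ and $I(\Gamma'')$ are generated in degrees $\leq2$. Linear forms take arbitrary values on $\Gamma''$, so for each quadric $q\in I(\Gamma')$ there is a linear form $l$ with $q-xl\in J$. Thus $I(\Gamma')=(x)+J$. The same argument, with a hyperplane through $\Gamma''$ that avoids $\Gamma'$, gives $I(\Gamma'')=(L)+J$, where $L=[I(\Gamma'')]_1$.

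Now let $f\in I(\Gamma)$ be a form. Then $f\equiv xu \pmod J$ for some form $u$, and $u$ must vanish on $\Gamma''$. Hence $xu\in(xL)+J=J$.
\end{proof}

\subsection{Quadrics and depth along a flag}
We recall the two theorems that we quote (cf. \cite[Chapter III, \S 1]{ACGH} for the second). By Bertini's theorem, a general hyperplane section of an integral projective variety of dimension $\geq2$ is integral. By the general position theorem, a general hyperplane section of a nondegenerate integral curve in $\P^{1+c}$ is a reduced set of points in general position in $\P^c$.

\begin{notationremark}\label{not:flag}
Put $X_n=X$. For $i=n,\ldots,1$ in turn, let $X_{i-1}\subset\P^{i-1+c}$ be the section of $X_i\subset\P^{i+c}$ by a general linear form $h_i$. We write $C=X_1$ and $\Gamma=X_0$. Let $S_i$ be the coordinate ring of $\P^{i+c}$, so that $S_{i-1}=S_i/(h_i)$, and let $I_i\subset S_i$ be the ideal of $X_i$. Set
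\begin{equation*}
A_i=S_i/I_i,\qquad B_i=\bigoplus_{j\in\Z}H^0(\mathcal O_{X_i}(j)),\qquad M_i=B_i/A_i=\bigoplus_{j\in\Z}H^1(\mathcal I_{X_i}(j)).
\end{equation*}

Let $i\geq1$. As $X_i$ is integral and of positive dimension, $M_i$ is zero in degrees $\leq0$. By Serre vanishing it therefore has finite length. The restriction map $B_i\to B_{i-1}$ has kernel $h_iB_i$, and the sequence $0\to\mathcal I_{X_i}(-1)\to\mathcal I_{X_i}\to\mathcal I_{X_{i-1}}\to0$ yields an exact sequence of graded $S_i$-modules
\begin{equation}\label{eq:long}
0\to I_i(-1)\xrightarrow{h_i}I_i\to I_{i-1}\to M_i(-1)\xrightarrow{h_i}M_i\to M_{i-1}.
\end{equation}
In degree one, it shows that $[M_i]_1\to[M_{i-1}]_1$ is injective and that all the sections are nondegenerate. In particular $d\geq c+1$. Finally, we define
\begin{equation*}
\kappa_i=\dim\ker\bigl(h_i\colon[M_i]_1\to[M_i]_2\bigr).
\end{equation*}
Since $h_i$ is general, no linear form gives a map $[M_i]_1\to[M_i]_2$ of larger rank than $h_i$ does.
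\end{notationremark}

\begin{lemma}\label{lem:flag}
Put $t=n+1-\dep(X)$.
\begin{enumerate}
\item[$(1)$] For $0\leq i\leq n$, we have $M_i\neq0$ if and only if $i\leq t$.
\item[$(2)$] We have $\varepsilon(X)\geq\min\{d-c-1,c\}$. If $d\leq2c$, then
\begin{equation}\label{eq:count}
\varepsilon(X)=d-c-1+\kappa_1+\cdots+\kappa_n.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
$(1)$ The module $M_i$ is the first local cohomology module of $A_i$, so $M_i\neq0$ if and only if $\dep A_i=1$. In particular $M_0\neq0$. Let $e$ be the largest index with $M_e\neq0$. For $i\geq1$, \eqref{eq:long} embeds $M_i/h_iM_i$ in $M_{i-1}$. By Nakayama's lemma, $M_i\neq0$ for all $i\leq e$. For $i>e$, \eqref{eq:long} gives $A_{i-1}=A_i/h_iA_i$, with $h_i$ a nonzerodivisor. Hence $\dep A_n=\dep A_e+n-e=n+1-e$, that is, $e=t$.

$(2)$ In degree two, \eqref{eq:long} gives $a_2(X_i)=a_2(X_{i-1})-\kappa_i$. Add these equalities and apply Lemma \ref{lem:points}.(1) to $\Gamma$.
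\end{proof}

\subsection{The curve section}
We put $m_j=\dim[M_1]_j=h^1(\mathcal I_C(j))$, and we denote by $K\subset M_1$ the kernel of multiplication by $h_1$. Thus $\kappa_1=\dim[K]_1$.

\begin{lemma}[cf. \S 3 in \cite{Pa1}]\label{lem:curve}
Assume that $d\leq2c$.
\begin{enumerate}
\item[$(1)$] We have $m_1=d-c-1-g(X)$. For $r\geq3$, the curve $C$ is $r$-regular if and only if $m_{r-1}=0$.
\item[$(2)$] The module $K$ is generated by $[K]_1$, and $\dim[K]_j=m_j-m_{j+1}$ for all $j\geq1$.
\item[$(3)$] The sequence $m_1,m_2,\ldots$ decreases strictly until it reaches zero, and then remains zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j\geq1$. By Lemma \ref{lem:points}.(1), $[M_0]_{j+1}=H^1(\mathcal I_\Gamma(j+1))=0$.

$(1)$ The maps $H^2(\mathcal I_C(j))\to H^2(\mathcal I_C(j+1))$ are therefore injective. By Serre vanishing, $H^1(\mathcal O_C(j))=H^2(\mathcal I_C(j))=0$ for all $j\geq1$. This proves the claim on regularity, and Riemann--Roch gives $m_1=(d+1-g(X))-(c+2)$.

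$(2)$ By \eqref{eq:long}, $K(-1)$ is a quotient of $I_0$, which is generated by quadrics by Lemma \ref{lem:points}.(2). Moreover $h_1\colon[M_1]_j\to[M_1]_{j+1}$ is onto, because $[M_0]_{j+1}=0$.

$(3)$ By $(2)$, $m_j\geq m_{j+1}$. If equality holds, then $K$ is zero in degree $j$ and hence in all higher degrees. The sequence is then constant from $m_j$ on, so $m_j=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\noindent We keep the notation of \S 2. In view of \eqref{eq:count}, our task is to compute the numbers $\kappa_i$. The next two propositions do this in the two situations that we need.

\begin{proposition}\label{prop:one}
If $d\leq2c$ and $m_1\leq1$, then $\varepsilon(X)=d-c-1+t$.
\end{proposition}

\begin{proof}
We prove by induction on $i$ that, for $1\leq i\leq t$,
\begin{enumerate}
\item[$(a_i)$] $\Tor_1^{S_i}(B_i,\Bbbk)$ is concentrated in degree $2$, and
\item[$(b_i)$] $M_i\cong\Bbbk(-1)$.
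\end{enumerate}
This suffices. Indeed, it gives $\kappa_i=1$ for $i\leq t$, while $\kappa_i=0$ for $i>t$ by Lemma \ref{lem:flag}.(1), and \eqref{eq:count} applies. Since $h_i$ is a nonzerodivisor on $S_i$ and on $B_i$, we have
\begin{equation}\label{eq:tor}
\Tor_1^{S_i}(B_i,\Bbbk)\cong\Tor_1^{S_{i-1}}(B_i/h_iB_i,\Bbbk).
\end{equation}

Let $i=1\leq t$. Then $M_1\neq0$ and $m_1\leq1$, so Lemma \ref{lem:curve}.(3) gives $(b_1)$. The image of $A_1$ in $B_1/h_1B_1\subset B_0$ is $A_0$, and the quotient by this image is $M_1/h_1M_1$. Thus there is an exact sequence of $S_0$-modules
\begin{equation*}
0\to A_0\to B_1/h_1B_1\to\Bbbk(-1)\to0.
\end{equation*}
For both outer terms, $\Tor_1^{S_0}(-,\Bbbk)$ is concentrated in degree $2$; for $A_0$ this is Lemma \ref{lem:points}.(2). The same then holds for the middle term, and \eqref{eq:tor} gives $(a_1)$.

Let $2\leq i\leq t$. The nonzero module $M_i/h_iM_i$ embeds in $M_{i-1}\cong\Bbbk(-1)$, so this embedding is an isomorphism. Now $A_i\to A_{i-1}$ and $M_i\to M_{i-1}$ are both onto, and hence so is $B_i\to B_{i-1}$. Thus $B_i/h_iB_i\cong B_{i-1}$, and $(a_i)$ follows from $(a_{i-1})$ and \eqref{eq:tor}. By Nakayama's lemma, $M_i\cong(S_i/\mathfrak a)(-1)$ for a proper homogeneous ideal $\mathfrak a$. In the exact sequence
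\begin{equation*}
\Tor_1^{S_i}(B_i,\Bbbk)\to\Tor_1^{S_i}(M_i,\Bbbk)\to A_i\otimes_{S_i}\Bbbk,
\end{equation*}
the outer terms vanish in degrees $\geq3$, and the middle term is $(\mathfrak a\otimes_{S_i}\Bbbk)(-1)$. So $\mathfrak a$ is generated by linear forms, and $S_i/\mathfrak a$ is a polynomial ring. As it has finite length, it is $\Bbbk$. This proves $(b_i)$.
\end{proof}

\begin{proposition}\label{prop:socle}
Assume that no nonzero element of $[M_1]_1$ is annihilated by all linear forms. Then $\kappa_i=0$ for $2\leq i\leq n$.
\end{proposition}

\begin{proof}
Write $h=h_i$, and let $s\in[M_i]_1$ satisfy $hs=0$. We claim that $ls\in h[M_i]_1$ for every linear form $l\in S_i$. Suppose that this fails for some $l$, and let $hv_1,\ldots,hv_r$ be a basis of $h[M_i]_1$, with $v_1,\ldots,v_r\in[M_i]_1$. The vectors
\begin{equation*}
(h+\lambda l)v_1,\ \ldots,\ (h+\lambda l)v_r,\ ls
\end{equation*}
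are linearly independent for $\lambda=0$, and hence for some nonzero $\lambda\in\Bbbk$. Since $ls=(h+\lambda l)(s/\lambda)$, they all lie in $(h+\lambda l)[M_i]_1$. This contradicts the maximality of the rank of $h$, and the claim follows.

The composite restriction map $\rho\colon M_i\to M_1$ is $S_i$-linear and kills $hM_i$. By the claim, $\rho(s)$ is annihilated by all linear forms, so $\rho(s)=0$. But $\rho$ is injective in degree one by Notation and Remark \ref{not:flag}. Hence $s=0$.
\end{proof}

It remains to go through the possible degrees.
\medskip

\noindent{\bf Proof of Theorem \ref{thm:main}.}
We have to decide when $\varepsilon(X)=3$. If $d\geq c+5$, then $\varepsilon(X)\geq4$ by Lemma \ref{lem:flag}.(2), because $c\geq4$. So we may assume that $c+1\leq d\leq c+4$. Then $d\leq2c$, and all of the results above are available. Recall that $m_1=d-c-1-g(X)$, where $g(X)=h^1(\mathcal O_C)\geq0$, and that $\kappa_1=m_1-m_2$. By Lemmas \ref{lem:flag}.(1) and \ref{lem:curve}.(3),
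\begin{equation}\label{eq:acm}
\kappa_1=0\iff m_1=0\iff t=0,
\end{equation}
and under these conditions all the $\kappa_i$ vanish.
\smallskip

\noindent\textit{Case $d=c+1$.} Here $m_1=0$, so $\varepsilon(X)=0$ by \eqref{eq:count}.
\smallskip

\noindent\textit{Case $d=c+2$.} Here $m_1\leq1$, so $\varepsilon(X)=1+t$ by Proposition \ref{prop:one}. This is $3$ if and only if $\dep(X)=n-1$, which is $(i)$.
\smallskip

\noindent\textit{Case $d=c+3$.} Here $m_1=2-g(X)$. By Lemma \ref{lem:curve}.(3), $m_3=0$ and $(m_1,m_2)$ is one of the pairs $(0,0)$, $(1,0)$, $(2,0)$, $(2,1)$. The pair $(1,0)$ occurs exactly when $g(X)=1$. By Lemma \ref{lem:curve}.(1), the pair $(2,1)$ occurs exactly when $\reg(C)=4$, that is, when $X$ has maximal sectional regularity.

For $(0,0)$ we get $\varepsilon(X)=2$. For $(2,0)$ we get $\kappa_1=2$, and hence $\varepsilon(X)\geq4$.

For $(1,0)$, Proposition \ref{prop:one} gives $\varepsilon(X)=2+t$. This is $3$ if and only if $\dep(X)=n$, which is $(iii)$.

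For $(2,1)$, Lemma \ref{lem:curve}.(2) shows that $[K]_1$ is spanned by one element $s$, that $s$ generates $K$, and that $[K]_2\neq0$. So $s$ is not annihilated by all linear forms. An element of $[M_1]_1$ that is annihilated by all linear forms lies in $[K]_1=\Bbbk s$, and must therefore be zero. Now Proposition \ref{prop:socle} and \eqref{eq:count} give $\varepsilon(X)=2+\kappa_1=3$. This is $(ii)$.
\smallskip

\noindent\textit{Case $d=c+4$.} By \eqref{eq:count}, $\varepsilon(X)=3$ if and only if all the $\kappa_i$ vanish. By \eqref{eq:acm}, this is equivalent to $\dep(X)=n+1$, which is $(iv)$. \qed

\end{document}
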